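\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Path couplings from marginal couplings]{Path couplings with Brownian motion from couplings of the marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

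\begin{abstract}
We show that the smallest uniform error in coupling a L\'evy process or a random walk in $\R^d$ with standard Brownian motion is determined, up to logarithmic factors, by the optimal couplings of its one-time marginals. The constants depend neither on the dimension nor on the law of the process. Wasserstein bounds in the central limit theorem therefore yield strong approximations of Koml\'os--Major--Tusn\'ady type. For walks, a bound of order $n^\theta$ in $\mcW_p$ with $\theta>1/p$ transfers with no logarithmic loss. If the Gaussian walk has a general covariance matrix, the additional loss is the fourth root of its condition number, and the exponent $1/4$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
Consider a centred L\'evy process $X$ in $\R^d$. We want to know how small the quantity
\begin{equation}\label{eq:objective}
\e\sup_{t\in[0,1]}|X(t)-W(t)|^2
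\end{equation}
can be made by a choice of the standard Brownian motion $W$, and we ask the same question for random walks. A coupling of paths also couples the values at each time, so the marginal laws provide lower bounds. They provide upper bounds too: one may couple $k$ increments independently and fill the gaps with bridges. But then the $k$ errors add up. Fomichov, Gonz\'alez C\'azares and Ivanovs~\cite{FGI} analyse their reordering coupling in this way. For $d=1$, unit variance and jumps of size at most $\ve$, they bound~\eqref{eq:objective} by a multiple of $\ve\sqrt{|\log\ve|}$, although the squared marginal distances are $\mathrm O(\ve^2)$. Mies and Steland~\cite{MS} meet the same loss for high-dimensional walks, and ask for a better way of passing from a Wasserstein central limit theorem to an approximation of the whole path.

We prove that this accumulation of errors can always be avoided. Let $S$ be any centred random walk in $\R^d$, and let $G$ be a Gaussian walk whose covariance matrix has condition number $\kappa$. Write $w_p(k)$ for the Wasserstein distance of order $p$ between $S(k)$ and $G(k)$, and $\mcE_p(n)$ for the smallest $L^p$-norm of $\max_{k\le n}|S(k)-G(k)|$ over all couplings. For $n\ge4$ and $p\ge\log_2n$, Corollary~\ref{cor:main} gives
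\begin{equation}\label{eq:intro}
\max_{k\le n}w_p(k)\ \le\ \mcE_p(n)\ \le\ C\kappa^{1/4}p^{5/2}\log n\,\max_{k\le n}w_p(k),
\end{equation}
with an absolute constant $C$. The exponent of $\kappa$ cannot be lowered, and some power of $\log n$ is needed even for $\kappa=1$. Theorem~\ref{thm:levy} is a two-sided result for L\'evy processes and every $p\ge2$. It says that, up to logarithms, the infimum of~\eqref{eq:objective} is the mean square of the \emph{largest single error} among $k$ independently and optimally coupled increments, for the worst dyadic $k$.

\subsection{Applications}
\subsubsection*{Strong approximation in high dimension}
Known central limit theorems can now be used as black boxes. For steps with identity covariance and length at most $b$, a bound of Bonis~\cite{Bonis} gives a path error of order $b\sqrt d\,n^{1/p}$ for every $p$, against roughly $b(nd)^{1/4}$ in~\cite{MS}. The result also adapts to the individual law. Steps that are uniform on the sphere of radius $\sqrt d$ admit a path error $C\log^5n$ in every dimension, while other steps with the same length and covariance force an error of order $d$.

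\subsubsection*{Model risk and small jumps}
The smallest Wasserstein ball around a Brownian model that contains a given L\'evy model has squared radius equal to the infimum of~\eqref{eq:objective}; see~\cite{BM,FGI} for its role in model risk. Theorem~\ref{thm:levy} determines this radius, up to logarithms, from the marginal laws. The same quantity bounds the bias of Lipschitz functionals when small jumps are replaced by a Brownian motion. We estimate it in \S\ref{sec:small} with the optimal dependence on the dimension.

\subsection{The construction}
Suppose first that every second step of the walk is Gaussian. We expand each coordinate of the path in the Haar system and replace the coefficients by independent normal variables, from fine to coarse. Coordinates of smaller variance are treated earlier. Each replacement leaves the remaining coefficients fixed, so errors made on disjoint intervals do not add up. Its cost is governed by the conditional mean of a Gaussian vector that would be independent of the observed coefficients if one block of steps were exactly Gaussian. The main estimate, Lemma~\ref{lem:shift}, bounds this conditional mean by the error of an arbitrary coupling of that block, in every $L^p$ and with no dependence on the dimension. The Gaussian steps assumed at the start are produced by induction, since the even-numbered steps form a walk of half the length.

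The construction uses conditional expectations. Unlike the coupling of~\cite{FGI}, it is not offered as a practical sampler.

\subsection{Literature and related methods}
The dyadic scheme is due to Koml\'os, Major and Tusn\'ady~\cite{KMT}. The idea of first making half of the summands Gaussian, in order to smooth the others, comes from Sakhanenko's version of it~\cite{Sak}; see also~\cite{GN}. For fixed $d$ and exponential moments, \cite{KMT} and Zaitsev~\cite{Z98} obtain a better power of the logarithm than we do. Zaitsev's moment bounds~\cite{Z07} carry a factor larger than $d^{15/2}$; see the comparison in~\cite{MS}. G\"otze and Zaitsev~\cite{GZ} show that the error is small for smooth, nearly Gaussian steps. Recently Fang, Su, Wang and Wang~\cite{FSWW} proved sharp fourth-moment Wasserstein bounds and a dimension-free strong approximation whose worst-case rate in $n$ is optimal up to a logarithm. We know of no earlier result that compares the path distance with the marginal distances for each individual law, uniformly in the dimension.

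Lemma~\ref{lem:follmer} is a conditional form of the F\"ollmer coupling~\cite{Fol,Leh}, which was applied to central limit theorems in~\cite{EMZ,FSWW}. Bounding transport distances by score functions goes back to Otto and Villani~\cite{OV}; see~\cite{LNP,Bonis} for $\mcW_p$. Lemma~\ref{lem:shift} goes in the opposite direction. For $p=2$, inequalities of that kind are known from the regularizing effect of the Ornstein--Uhlenbeck semigroup~\cite{BGL}.

\section{Definitions and fundamental properties}
Throughout, $2\le p<\infty$, the Euclidean norm is $|\cdot|$, and $\|\xi\|_p=(\e|\xi|^p)^{1/p}$. The letters $C,c$ denote positive absolute constants, and any dependence on a parameter is shown by a subscript.

\subsection{Path and marginal distances}
Let $S$ be a random walk whose i.i.d.\ steps $\xi_i\in\R^d$ are centred and belong to $L^p$. Let $G$ be a walk with $\mcN(0,\Sigma)$ steps, where $\Sigma$ is positive definite. We do not assume that $\Sigma$ is the covariance of $\xi_1$. With infima taken over couplings, put
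\begin{gather*}
\mcE_p(n)=\inf\Big\|\max_{k\le n}|S(k)-G(k)|\Big\|_p,\\
w_p(k)=\inf\|S(k)-G(k)\|_p,\qquad
w_p^*(k)=\inf\big\|\Sigma^{-1/4}(S(k)-G(k))\big\|_p.
\end{gather*}
For a centred L\'evy process $X$ with $X(1)\in L^p$ and a standard Brownian motion $W$, put
\[
\mcE_p(X)=\inf\Big\|\sup_{t\in[0,1]}|X(t)-W(t)|\Big\|_p,\qquad
\Lambda_p(k)=\inf\Big\|\max_{i\le k}|x_i-g_i|\Big\|_p .
\]
In the last infimum the $(x_i,g_i)$ are independent copies of one coupling of $X(1/k)$ and $W(1/k)$. Thus $\Lambda_p(k)$ is a transport cost between two marginal laws, and
\[
\Lambda_p(k)\le k^{1/q}\,\mcW_q\big(X(1/k),W(1/k)\big),\qquad q\ge p,
\]
where $\mcW_q$ is the Wasserstein distance of order $q$. The \emph{distance} between two processes will mean the infimum of the $L^p$-norm of their uniform distance. By gluing of couplings, all these costs satisfy the triangle inequality.

We use the Rosenthal inequality in the form of~\cite[Thm.~4.1]{Pin}: for independent centred vectors $z_i$ in a Euclidean space,
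\begin{equation}\label{eq:ros}
\Big\|\sum_iz_i\Big\|_p\le C\sqrt p\,\Big(\sum_i\|z_i\|_2^2\Big)^{1/2}+Cp\,\Big\|\max_i|z_i|\Big\|_p .
\end{equation}

\subsection{Making a vector Gaussian and independent of given data}
\begin{lemma}\label{lem:follmer}
Let $U,V$ be random vectors with $U$ integrable, and let $K$ be positive definite. Let $\beta$ be an independent Brownian bridge, with $\beta(\tau)\sim\mcN(0,\tau(1-\tau)K)$. Put
\[
Y(\tau)=\tau U+\beta(\tau),\quad
b(\tau)=\e\Big[U-\frac{\beta(\tau)}{1-\tau}\,\Big|\,V,Y(\tau)\Big],\quad
U^*=U-\int_0^1b(\tau)\,\D\tau .
\]
Then $U^*\sim\mcN(0,K)$ is independent of $V$.

Suppose further that $U=A+\eta$, where $\eta\sim\mcN(0,K/2)$ is independent of $(A,V)$, and let $\rho=\e[A-\eta\mid U,V]$. Then $b(\tau)=\e[\rho\mid V,Y(\tau)]$, and every seminorm $\Phi$ satisfies
\begin{equation}\label{eq:score}
\|\Phi(U-U^*)\|_p\le\|\Phi(\rho)\|_p .
\end{equation}
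\end{lemma}

\begin{proof}
The process $\beta(\tau)+\int_0^\tau\beta(u)(1-u)^{-1}\D u$ is a Brownian motion with covariance $K$ in the filtration generated by $U$, $V$ and $\beta$. In that filtration $Y$ has drift $U-\beta(\tau)/(1-\tau)$, whose $L^1$-norm is integrable over $[0,1]$. For $u\le\tau$, the process $Y(u)-uY(\tau)/\tau=\beta(u)-u\beta(\tau)/\tau$ is independent of $(U,V,\beta(\tau))$. So $b(\tau)$ is the projection of the drift on $\sigma(V,Y(u):u\le\tau)$. In this smaller filtration $Y-\int_0^\cdot b$ is a continuous martingale with quadratic covariation $\tau K$. By L\'evy's theorem it is a Brownian motion independent of $V$, and its value at time $1$ is $U^*$.

In the second part, $2\eta-\beta(\tau)/(1-\tau)$ is uncorrelated with $\tau\eta+\beta(\tau)$, and hence independent of $(A,V,Y(\tau))$. Therefore $b(\tau)=\e[A-\eta\mid V,Y(\tau)]$. Conditioning first on $(U,V,\beta)$ gives the stated formula, and Jensen's inequality gives~\eqref{eq:score}.
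\end{proof}

\subsection{Conditioning on a shifted observation}
In the next lemma the shift $D$ may depend on the Gaussian vector $\zeta$ through $\omega$ in an arbitrary way, and $F$ need not be regular.

\begin{lemma}\label{lem:shift}
Let $\omega$ be a random vector, $D=D(\omega)\in\R^r$, and let $\eta\sim\mcN(0,I_r)$ be independent of $\omega$. Let $F$ be a measurable map into a Euclidean space. Suppose that $\zeta(\omega,\eta)=\zeta_0(\omega)+\Gamma\eta$, with $\Gamma$ a fixed matrix, is centred Gaussian with covariance at most $I$ and is independent of $F(\omega,\eta)$. Then
\[
\big\|\e[\zeta(\omega,\eta)\mid F(\omega,\eta+D)]\big\|_p\le Cp\,\|D\|_p .
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the laws of $(\omega,\eta)$ and $(\omega,\eta+D)$. Then $\D Q/\D P=e^L$, where $L(\omega,z)=\langle D,z\rangle-|D|^2/2$. Under either law, $L=|D|\nu\pm|D|^2/2$ with $\nu$ standard normal and independent of $D$. Considering $|D|\le1$ and $|D|>1$ separately gives
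\begin{equation}\label{eq:H}
H\coloneqq\min\{|L|,|L|^{1/2}\}\le|D|(1+|\nu|).
\end{equation}
Write $P_y,Q_y$ for conditional expectations given $F=y$. Let $v=v(y)$ be the density of the $P$-law of $F$ with respect to its $Q$-law, so that $\D Q_y=ve^L\D P_y$. We claim that for almost every $y$,
\begin{equation}\label{eq:pointwise}
|Q_y[\zeta]|\le3Q_y[H]+C\psi(v)\,P_y[H^{3/2}]^{2/3},\qquad
\psi(v)\coloneqq\min\big\{v,\sqrt{\log(2+v)}\big\}.
\end{equation}

Let $\chi$ be the component of $\zeta$ along any unit vector. Under $P_y$ it is centred normal with variance at most $1$, so $P_y[|\chi|^3e^{\chi^2/3}]\le C$. We have
\[
|\chi|\,|e^L-1|\le3He^L+2H|\chi|e^{\chi^2/9}.
\]
Indeed, $|e^L-1|\le2H$ if $L\le1$. If $L>1$, then $H=\sqrt L>1$, and either $|\chi|\le3H$ or $e^L\le e^{\chi^2/9}$. Since $Q_y[\chi]=vP_y[\chi(e^L-1)]$, H\"older's inequality proves~\eqref{eq:pointwise} for $v\le2$.

Let $v>2$. Either $ve^L\le e^{\chi^2/9}$, or
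$|\chi|\le3\sqrt{\log(ve^L)}\le3(\sqrt{\log v}+H+1)$. Hence
\[
Q_y[|\chi|]\le3Q_y[H]+C\sqrt{\log v}.
\]
Also $P_y[H]\ge P_y[1-e^L]=1-1/v>1/2$. This completes the proof of~\eqref{eq:pointwise}.

Since $\psi(v)^p\le(Cp)^{p/2}v$, the $L^p(Q)$-norm of the right side of~\eqref{eq:pointwise} is at most
\[
3\|H\|_{L^p(Q)}+C\sqrt p\,\|H\|_{L^p(P)}\le Cp\|D\|_p,
\]
by Jensen's inequality and~\eqref{eq:H}. This bounds the conditional mean of $\zeta(\omega,\eta+D)$. The latter vector differs from $\zeta(\omega,\eta)$ by $\Gamma D$, and $|\Gamma D|\le|D|$ because $\Gamma\Gamma^\top\le I$.
\end{proof}

The two-sided result for fixed $p$ needs a maximal version, proved in Appendix~\ref{app:max}.

\begin{lemma}\label{lem:max}
Let $x_1,\dots,x_k$ be i.i.d.\ in $L^p$ and let $g_1,\dots,g_k$ be i.i.d.\ $\mcN(0,tI)$, the two sequences being coupled in any way. Let $\gamma_1,\dots,\gamma_k$ be i.i.d.\ $\mcN(0,tI)$ and independent of both. Then $\rho_i=\e[x_i-\gamma_i\mid x_i+\gamma_i]$ satisfy
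\[
\Big\|\max_i|\rho_i|\Big\|_p\le C(p+\log k)\Big\|\max_i|x_i-g_i|\Big\|_p .
\]
\end{lemma}

\subsection{A walk with every second step Gaussian}
\begin{proposition}\label{prop:interlaced}
Let $\Sigma\le I$ and $n=2^N$ with $N\ge0$. Let $Z$ be the walk with independent steps $\xi_1,\gamma_1,\dots,\xi_n,\gamma_n$, where $\gamma_i\sim\mcN(0,\Sigma)$. The distance between $Z$ and $G$ on $\{0,\dots,2n\}$ is at most
\[
Cp^{3/2}\sum_{j=0}^N2^{(N-j)/p}\,w^*_p(2^j).
\]
\end{proposition}

\begin{proof}
We may take $\Sigma$ diagonal with entries $\sigma_a^2$. Define integers $l_a\ge0$ by $1/2<2^{l_a}\sigma_a\le1$. Write $\xi_i=g_i+D_i$, using independent copies of a coupling that attains $w_p^*(1)$. Replace each pair of steps $(\xi_i,\gamma_i)$ by $(g_i,\gamma_i+D_i)$, and call the new process $\tilde Z$. Only the positions at odd times change, so this costs at most $n^{1/p}w_p^*(1)$.

\smallskip\noindent\emph{Step 1: ordering the Haar coefficients.}
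Fix a coordinate $a$. For $0\le\ell\le N$, each dyadic interval of $2^{\ell+1}$ steps carries a coefficient of \emph{level} $\ell$, namely the increment over its first half minus the increment over its second half. The terminal value is the coefficient of level $N+1$, and is carried by the whole time interval. The position at a given time is a linear combination, with weights in $[0,1]$, of the coefficients whose intervals contain that time. The coefficients of $G$ are independent.

Give a coefficient of level $\ell$ in coordinate $a$ the \emph{rank} $\ell-l_a$. Let $Z^j$ take its coefficients of rank at least $j$ from $\tilde Z$, and the others from an independent copy of $G$. Then $Z^j=\tilde Z$ for $j\le-\max_al_a$, and $Z^{N+2}$ has the law of $G$. Fix $j\le N+1$ and put
\[
t=2^{\max(j-1,0)},\qquad m=n/t,\qquad s=2^{\min(j,1)},\qquad w=w_p^*(t).
\]
It suffices to show that the distance between $Z^j$ and $Z^{j+1}$ is at most
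\begin{equation}\label{eq:stage}
Cp^{3/2}\sqrt s\,m^{1/p}w,
\end{equation}
since the sum of these bounds over $j\le N+1$ has the stated form.

Call $a$ \emph{active} if $0\le j+l_a\le N+1$. Let $U=(U_{a,I})$ and $V$ collect the coefficients of $\tilde Z$ of rank equal to $j$ and greater than $j$. Let $K$ be the covariance matrix of the coefficients of $G$ of rank $j$. If $U^*\sim\mcN(0,K)$ is independent of $V$, the distance in question is at most $\|\Phi(U-U^*)\|_p$, where
\[
\Phi(u)^2=\max_k\sum_{a\text{ active}}u_{a,I_a(k)}^2
\]
and $I_a(k)$ is the interval of rank $j$ in coordinate $a$ that contains time $k$.

\smallskip\noindent\emph{Step 2: blocks.}
Divide the steps into $m$ blocks of $t$ pairs. Intervals of rank $j$ are unions of blocks, and from now on $i$ and $k$ label blocks. If $t=1$, keep $g_i,\gamma_i,D_i$ as above. If $t>1$, then $(U,V)$ depends only on the block totals. In that case let $\gamma_i$ be the sum of the Gaussian steps of $Z$ in block $i$, and write the sum of its other steps as $g_i+D_i$, using a coupling that attains $w$. In both cases the pairs $(g_i,D_i)$ are i.i.d.\ and independent of $\gamma$, and
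\[
g_i,\gamma_i\sim\mcN(0,t\Sigma),\qquad \e D_i=0,\qquad\|\Sigma^{-1/4}D_i\|_p=w .
\]
There are linear maps with $U=\sfU(g,\gamma+D)$ and $V=\sfV(g,\gamma+D)$. For suitable signs $e_{i,a}$,
\[
\sfU_{a,I}(g,\gamma)=
\begin{cases}
g_{i,a}-\gamma_{i,a}&\text{at level }0,\text{ where }I=\{i\},\\
\sum_{i\in I}e_{i,a}(g_{i,a}+\gamma_{i,a})&\text{at positive levels},
\end{cases}
\]
and $\sfU(g,\gamma)\sim\mcN(0,K)$. Set $e_{i,a}=1$ at level $0$, and define $(Tz)_{a,I}=\sum_{i\in I}e_{i,a}z_{i,a}$. The numbers $M_a=2^{j+l_a}/t$ satisfy
\begin{equation}\label{eq:M}
s/2<M_a\sigma_a\le s .
\end{equation}
For active $a$ we have $M_a\in\{1,2,4,\dots\}$, and $I_a(k)$ consists of $M_a$ blocks, or of $M_a/2$ blocks at level $N+1$.

\smallskip\noindent\emph{Step 3: spreading the errors.}
For $z\in\R^d$ define $P_iz\in(\R^d)^m$ one coordinate at a time. If $j+l_a\le0$, place $z_a$ in block $i$. If $1\le j+l_a\le N$, place $z_a/M_a$ in each block of $I_a(i)$. All other entries are zero. Let $\tilde\gamma=\gamma+\sum_iP_iD_i$ and $\tilde U=\sfU(g,\tilde\gamma)$.

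We have $\sfV(g,\tilde\gamma)=V$. Indeed, if $1\le j+l_a\le N$, the coefficients of rank greater than $j$ in coordinate $a$ depend only on totals over intervals of rank $j$, and if $j+l_a>N$ there are no such coefficients. Moreover, $\tilde U$ agrees with $U$ at level $0$ and with $\sfU(g,\gamma)$ at positive levels. Hence $\Phi(U-\tilde U)\le\Phi(TD)$. Finally, if each entry of $P_iz$ is divided by the standard deviation of the corresponding entry of $\gamma$, then by~\eqref{eq:M} the squared norm of the result is at most
\begin{equation}\label{eq:CM}
\sum_a\frac{z_a^2}{t\sigma_a^2\max(M_a,1)}\le\frac2{st}\,|\Sigma^{-1/4}z|^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: the drift.}
Obtain $U^*$ by applying the first part of Lemma~\ref{lem:follmer} to $(\tilde U,V)$. Fix $\tau\in(0,1)$ and let $\mcG=\sigma(V,Y(\tau))$. The unshifted observation
\[
O=\big(\sfV(g,\gamma),\ \tau\sfU(g,\gamma)+\beta(\tau)\big)
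\]
satisfies $\mcG\subset\sigma(O,D)$. For active $a$ put
\[
\alpha_{i,a}=
\begin{cases}
g_{i,a}-\gamma_{i,a}-\beta_{a,\{i\}}(\tau)/(1-\tau)&\text{at level }0,\\
g_{i,a}-\gamma_{i,a}&\text{at positive levels},
\end{cases}
\]
and put $\alpha_{i,a}=0$ otherwise. The $(a,I)$ entry of $\tilde U-\beta(\tau)/(1-\tau)$ is $\alpha_{i,a}-D_{i,a}$ at level $0$. At positive levels it is
\[
(T\alpha)_{a,I}+\Big[2\sum_{i\in I}e_{i,a}\gamma_{i,a}-\frac{\beta_{a,I}(\tau)}{1-\tau}\Big].
\]
The bracket is linear in $(\gamma,\beta(\tau))$. It is uncorrelated with $\sfV(g,\gamma)$ by orthogonality of the Haar system. It is uncorrelated with the rest of $O$ because $\sum_{i\in I}e_{i,a}\gamma_{i,a}$ has half the variance of $\sfU_{a,I}(g,\gamma)$. So the bracket is independent of $(g,D,O)$, and its conditional mean given $\mcG$ vanishes. With $r_i=\e[\alpha_i\mid\mcG]$, which depends on $\tau$, we obtain
\begin{equation}\label{eq:split}
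\|\Phi(U-U^*)\|_p\le2\|\Phi(TD)\|_p+\int_0^1\|\Phi(Tr)\|_p\,\D\tau .
\end{equation}

The vector $\alpha_i$ is linear in $(g_i,\gamma,\beta(\tau))$, which is independent of the pairs $(g_{i'},D_{i'})$ with $i'\ne i$. It is centred Gaussian with covariance at most $2t\Sigma/(1-\tau)$. It is also uncorrelated with $O$, because $g_{i,a}-\gamma_{i,a}$ is uncorrelated with $g_{i,a}+\gamma_{i,a}$, and at level $0$ the bridge term cancels the remaining covariance. Hence $\alpha_i$ is independent of $(O,(D_{i'})_{i'\ne i})$. In particular, it is independent of the observation obtained from $(V,Y(\tau))$ by deleting the term $P_iD_i$ in $\tilde\gamma$.

Apply Lemma~\ref{lem:shift} to that observation, with $\omega=(g,D,\beta(\tau))$, with $\eta$ the standardized array $\gamma$, and with the standardized array $P_iD_i$ as the shift. In view of~\eqref{eq:CM},
\begin{equation}\label{eq:r}
\|\Sigma^{-1/2}r_i\|_p\le\frac{Cp\,w}{\sqrt{s(1-\tau)}} .
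\end{equation}

\smallskip\noindent\emph{Step 5: summation.}
By the Cauchy--Schwarz inequality and~\eqref{eq:M},
\[
\sum_{a\text{ active}}(Tr)_{a,I_a(k)}^2\le s^2\sum_{a\text{ active}}\frac1{M_a}\sum_{i\in I_a(k)}\frac{r_{i,a}^2}{\sigma_a^2}.
\]
Coordinates with the same value $M_a=M$ share the same interval, which has at most $M$ blocks. By H\"older's inequality they contribute at most $s^2M^{-2/p}\big(\sum_{i\le m}|\Sigma^{-1/2}r_i|^p\big)^{2/p}$. The sum of $M^{-2/p}$ over powers of two is at most $Cp$. Thus~\eqref{eq:r} gives
\[
\|\Phi(Tr)\|_p\le Cp^{3/2}\sqrt s\,m^{1/p}w\,(1-\tau)^{-1/2}.
\]

For fixed $k$, the vector $((TD)_{a,I_a(k)})_a$ has the form $\sum_iT_iD_i$ with deterministic matrices $T_i$. By~\eqref{eq:M} these satisfy $\sum_i|T_iz|^2\le\sum_aM_az_a^2\le s|\Sigma^{-1/4}z|^2$. The $D_i$ are identically distributed, so
\[
\sum_i\e|T_iD_i|^q=\e\sum_i|T_iD_1|^q\le(\sqrt s\,w)^q,\qquad q\in\{2,p\}.
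\]
Applying~\eqref{eq:ros} and summing $p$-th powers over the $m$ values of $k$ gives $\|\Phi(TD)\|_p\le Cp\sqrt s\,m^{1/p}w$. Substituting both bounds in~\eqref{eq:split} proves~\eqref{eq:stage}.
\end{proof}

\section{Quality of the optimal coupling}
\subsection{Main results for random walks}
\begin{theorem}\label{thm:walk}
Let $0<\Sigma\le I$. For every $d\ge1$, $p\ge2$, $n\ge2$ and every centred step distribution in $L^p$,
\[
\mcE_p(n)\le Cp^{5/2}\sum_{j\ge0:\ 2^j<n}\Big(\frac n{2^j}\Big)^{1/p}w_p^*(2^j).
\]
\end{theorem}

\begin{proof}
Among the first $2^{i+1}$ steps of $S$, the even-numbered ones form a copy of the walk of length $2^i$. Couple this copy with a Gaussian walk, independently of the odd-numbered steps, and substitute the Gaussian steps into $S$. This shows that $S$ is within distance $\mcE_p(2^i)$ of the walk in Proposition~\ref{prop:interlaced}. Therefore
\[
\mcE_p(2^{i+1})\le\mcE_p(2^i)+Cp^{3/2}\sum_{j=0}^i2^{(i-j)/p}w_p^*(2^j).
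\]
Let $N=\lceil\log_2n\rceil$ and sum over $i<N$. The claim follows from $\mcE_p(1)\le w_p^*(1)$ and $\sum_{i=j}^{N-1}2^{(i-j)/p}\le Cp\,2^{(N-j)/p}$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Sigma$ be positive definite, and let $\kappa$ be the ratio of its largest and smallest eigenvalues.
\begin{enumerate}
\item[(i)] If $n\ge2$ and $p\ge\max(2,\log_2n)$, then~\eqref{eq:intro} holds.
\item[(ii)] If $p\ge2$ and $\theta>1/p$, then
\[
\sup_n\frac{w_p(n)}{n^\theta}\le\sup_n\frac{\mcE_p(n)}{n^\theta}\le C_{p,\theta}\,\kappa^{1/4}\sup_n\frac{w_p(n)}{n^\theta}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bounds hold by definition. For the upper bounds, rescale so that the largest eigenvalue of $\Sigma$ is $1$. Then $w_p^*\le\kappa^{1/4}w_p$, and Theorem~\ref{thm:walk} applies. In (i) each factor $(n/2^j)^{1/p}$ is at most $2$, and in (ii) the sum is dominated by a geometric one.
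\end{proof}

\subsection{Main result for L\'evy processes}
\begin{theorem}\label{thm:levy}
Let $p\ge2$, and let $X$ be a centred L\'evy process in $\R^d$ with $X(1)\in L^p$. For an integer $N\ge1$ put
\[
\Lambda=\max_{0\le j\le N}\Lambda_p(2^j),\qquad\delta_N=\sqrt{(d+p+N)/2^N}.
\]
Then
\[
\mcE_p(X)\le C(p+N)N^2\Lambda+CN\delta_N,\qquad
\Lambda\le C(p+N)N\,\mcE_p(X)+C\delta_N .
\]
\end{theorem}

If $\mcE_p(X)>0$, the terms with $\delta_N$ can be absorbed by taking $N$ of order $\log(2+(d+p)/\mcE_p(X))$. Then $\mcE_p(X)$ and $\Lambda$ agree up to a factor $C(p+N)N^2$. The case $p=2$ describes the infimum of~\eqref{eq:objective}.

\begin{proof}
Let $n=2^N$, write $\Delta_i^kX=X(i/k)-X((i-1)/k)$, and let $B$ be a standard Brownian motion independent of $X$. Put $\rho_i^k=\e[\Delta_i^k(X-B)\mid\Delta_i^k(X+B)]$ and
\[
R=\max_{k=1,2,4,\dots,n}\Big\|\max_{i\le k}|\rho_i^k|\Big\|_p,\qquad
J=\Big\|\max_{i\le n}|\Delta_i^nX|\Big\|_p .
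\]
Gaussian concentration gives $\|\max_i|\Delta_i^nW|\|_p\le C\delta_N$. Apply this bound and Lemma~\ref{lem:max}, first to independently coupled increments and then to the increments of an arbitrary path coupling. We obtain
\begin{equation}\label{eq:RJ}
R\le C(p+N)\min\{\Lambda,\mcE_p(X)\},\qquad J\le2\min\{\Lambda,\mcE_p(X)\}+C\delta_N .
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{eq:viaR}
\mcE_p(X)\le CN(NR+J+\delta_N),\qquad\Lambda\le NR+J+C\delta_N .
\end{equation}

Consider $Z=X+B$ on the grid of mesh $1/n$. As in Step 1 above, replace its Haar coefficients by those of $\sqrt2\,W$, one level at a time. For $k=n,n/2,\dots,2$, let $U$ consist of the differences $\Delta_{2i-1}^kZ-\Delta_{2i}^kZ$ and $V$ of the corresponding sums. The contribution $\eta$ of $B$ to $U$ is independent of $(X,V)$. So the second part of Lemma~\ref{lem:follmer} applies, with $\rho=(\rho_{2i-1}^k-\rho_{2i}^k)_i$, and this replacement costs at most $2R$. Replacing $Z(1)$ costs at most $R$ in the same way.

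The process $u\mapsto\max_i|X((i-1)/n+u)-X((i-1)/n)|$ is a submartingale on $[0,1/n]$. By Doob's inequality the discretization error of $X$ has $L^p$-norm at most $2J$, and that of a Brownian motion at most $C\delta_N$. Thus $X+B$ and $\sqrt2\,W$ are within distance $\delta=C(NR+J+\delta_N)$ on $[0,1]$.

Let $X^\theta(t)=X((1-\theta)t)+B(\theta t)$. For $\theta\le1/2$, the laws of $X^\theta$ and $X^{2\theta}$ arise by adding an independent copy of $X((1-2\theta)\,\cdot)$ to $(X+B)(\theta\,\cdot)$ and to $\sqrt2\,W(\theta\,\cdot)$, respectively. So they are within distance $\delta$. Also $X$ and $X^{1/n}$ are within distance $2J+C\delta_N$, and $X^1=B$. Doubling $\theta$ a total of $N$ times proves the first bound in~\eqref{eq:viaR}.

For the second bound fix $k=2^j\le n$. Given two laws on $\R^d$, let $\lambda$ be the infimum of $\|\max_{i\le k}|x_i-y_i|\|_p$ over i.i.d.\ pairs with these marginals. It satisfies the triangle inequality, and it does not increase when both laws are convolved with a third. Let $t\in[1/n,1/(2k)]$ be a power of two. Apply Lemma~\ref{lem:follmer} separately to $k$ independent copies of $X(t)+B(t)$. By independence, $\e[\rho_i\mid Y_i(\tau)]=\e[\rho_i\mid Y_1(\tau),\dots,Y_k(\tau)]$. Since $k\le1/t$, Jensen's inequality gives $\lambda(X(t)+B(t),W(2t))\le R$. Hence
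\[
\lambda(X(2t),W(2t))\le\lambda(X(t),W(t))+R .
\]
Iterating from $\lambda(X(1/n),W(1/n))\le J+C\delta_N$ gives the required bound on $\Lambda_p(k)$.
\end{proof}

\begin{remark}
For $d=1$ the comonotonic coupling minimizes the mean of every convex function of $x_i-g_i$. Changing one pair at a time shows that it attains $\Lambda_p(k)$. So $\Lambda_p(k)$ is the $L^p$-norm of the largest increment error in the auxiliary coupling of~\cite{FGI}. For rotation-invariant $X$ in any dimension, $\Lambda_p(k)$ is likewise attained by coupling the radii comonotonically and using a common direction.
\end{remark}

\section{Limiting regimes}
In this section all processes have identity covariance, and $\Sigma=I$.

\subsection{Zooming out}
By~\cite[Thm.~1]{Bonis}, for all $k$ and all $p\ge2$,
\[
w_p(k)\le C_p\Big(d^{1/4}\big\|\e[\xi_1\xi_1^\top|\xi_1|^2]\big\|_{\mathrm{HS}}^{1/2}+(\e|\xi_1|^{p+2})^{1/p}\Big).
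\]
If $|\xi_1|\le b$, the right side is at most $C_pb\sqrt d$. Theorem~\ref{thm:walk} then gives
\[
\mcE_p(n)\le C_p\,b\sqrt d\,n^{1/p}.
\]
For $b$ of order $\sqrt d$, the normalized error $\mcE_2(n)/\sqrt n$ therefore vanishes whenever $d\le n^{1/2-\epsilon}$ for some $\epsilon>0$. The corresponding range in~\cite{MS} is $d\le n^{1/3-\epsilon}$. The factor $b\sqrt d$ is needed already for the marginals of the walk with steps $\pm\sqrt d$ along a random coordinate axis~\cite{Zhai}.

\subsection{Nearly Gaussian steps}
A matrix-valued function $\Theta$ is a Stein kernel for a random vector $\xi$ if $\e[\xi f(\xi)]=\e[\Theta(\xi)\nabla f(\xi)]$ for all smooth test functions $f$. By~\cite[Prop.~3.1]{Fathi}, the $\mcW_p$-distance from $\xi$ to $\mcN(0,I)$ is then at most $C\sqrt p\,\|\Theta(\xi)-I\|_p$, where matrices carry the Hilbert--Schmidt norm. If $\Theta$ is a kernel for $\xi_1$, then $\e\Theta(\xi_1)=I$, and $\e[k^{-1}\sum_{i\le k}\Theta(\xi_i)\mid S(k)]$ is a kernel for $S(k)/\sqrt k$. So~\eqref{eq:ros} gives
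\begin{equation}\label{eq:stein}
\sup_kw_p(k)\le Cp^{3/2}\|\Theta(\xi_1)-I\|_p .
\end{equation}

For example, let $\xi_1$ be uniform on the sphere of radius $\sqrt d$, with $d\ge2$. The divergence theorem on the sphere gives the kernel $\Theta(x)=(dI-xx^\top)/(d-1)$, for which $\|\Theta-I\|_{\mathrm{HS}}^2\le2$. Corollary~\ref{cor:main}(i) yields
\[
\mcE_2(n)\le C\log^5n\qquad\text{for all }n\ge2\text{ and }d\ge2 .
\]

\subsection{Small jumps}\label{sec:small}
Suppose that the L\'evy measure $\Pi$ of $X$ is supported in the ball of radius $\ve\le1/2$. We show that
\begin{equation}\label{eq:small}
\mcE_2(X)\le C\ve\sqrt d\,|\log\ve|^3 .
\end{equation}
Only the logarithm can be improved. Indeed, if the coordinates are independent compensated Poisson processes with jumps $\ve$, then $X(1)$ lies in a translate of $\ve\mathbb Z^d$, and so $\mcE_2(X)\ge c\ve\sqrt d$.

Let $q\ge2$, $Z=X(t)+B(t)$ and $\rho=\e[X(t)-B(t)\mid Z]$. Applying~\eqref{eq:ros} along refining partitions gives $\|X(t)\|_q\le C(\sqrt{qtd}+q\ve)$, and the same bound holds for $B(t)$. Thus $\|\rho\|_q\le Cq\ve\sqrt d$ when $t\le q\ve^2$.

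Let $t>q\ve^2$. Mecke's formula and Gaussian integration by parts give, for smooth compactly supported $f$,
\[
\e[(X(t)-B(t))f(Z)]=t\int y\,\e\big[f(Z+y)-f(Z)-\langle y,\nabla f(Z)\rangle\big]\Pi(\D y).
\]
By the Cameron--Martin formula, $\rho=\e[\,t\int yh_y\,\Pi(\D y)\mid Z]$, where
\[
h_y=\exp\Big(\frac{\langle y,B(t)\rangle}t-\frac{|y|^2}{2t}\Big)-1-\frac{\langle y,B(t)\rangle}t .
\]
Hermite expansion and hypercontractivity give $\|h_y\|_q\le\sum_{r\ge2}(q|y|^2/t)^{r/2}/\sqrt{r!}\le Cq|y|^2/t$. Since $\int yy^\top\Pi(\D y)\le I$, we have $|\int yh_y\Pi(\D y)|^2\le\int h_y^2\,\Pi(\D y)$. Therefore
\[
\|\rho\|_q\le Cq\Big(\int|y|^4\Pi(\D y)\Big)^{1/2}\le Cq\ve\sqrt d
\]
in this case too. Now take $p=2$ and $q=N=\lceil\log_2\ve^{-2}\rceil$. Bounding maxima by sums of $q$-th powers shows that $R$, $J$ and $\delta_N$ are at most $CN\ve\sqrt d$, and~\eqref{eq:small} follows from~\eqref{eq:viaR}.

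\section{Sharpness}
Both examples use $\phi=(g^2-1)/\sqrt2$ with $g$ standard normal. This variable has mean zero, variance one, positive third moment and Stein kernel $g^2$.

\begin{proposition}\label{prop:kappa}
For each sufficiently large $n$ there is a walk in $\R^2$, whose covariance $\Sigma$ has condition number $\kappa=n^2$, such that
\[
\mcE_2(n)\ge c\,\kappa^{1/4}/n,\qquad \sup_kw_p(k)\le Cp^{5/2}/n\quad\text{for all }p\ge2 .
\]
Hence $\kappa^{1/4}$ in~\eqref{eq:intro} cannot be replaced by a smaller power of $\kappa$.
\end{proposition}

\begin{proof}
Take steps $(g_i,\phi_i/n)$, where $(g_i,\phi_i)$ are independent copies of $(g,\phi)$. Then $\Sigma=\mathrm{diag}(1,n^{-2})$. We have $\sum_{i\le k}g_i^2=\chi+\nu^2$, where $\nu=k^{-1/2}\sum_{i\le k}g_i$ and $\chi$ are independent. Replacing $\nu^2$ by an independent copy makes the two coordinates of $S(k)$ independent, preserves their laws, and costs at most $Cp/n$. By~\eqref{eq:stein}, the second coordinate can then be made Gaussian at cost $Cp^{5/2}/n$.

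Now take any coupling of the paths, and let $\delta=\|\max_{k\le n}|S(k)-G(k)|\|_2$. Let $\mathbf g,\mathbf g'\in\R^n$ list the first coordinates of the steps of $S$ and of $G$, so that $\|\mathbf g-\mathbf g'\|_2\le2\sqrt n\,\delta$. The second coordinate of $S(n)$ satisfies
\[
\sqrt n\,S_2(n)=\sqrt2\,(|\mathbf g|-\sqrt n)+(|\mathbf g|-\sqrt n)^2/\sqrt{2n},
\]
and the last term has $L^2$-norm at most $C/\sqrt n$. On the other hand, $\sqrt n\,G_2(n)$ is standard normal and independent of $\mathbf g'$. Thus
\[
1\le\big\|\sqrt n\,G_2(n)-\sqrt2\,(|\mathbf g'|-\sqrt n)\big\|_2\le(1+2\sqrt2)\sqrt n\,\delta+C/\sqrt n,
\]
which gives $\delta\ge c/\sqrt n$ for large $n$.
\end{proof}

\begin{proposition}\label{prop:log}
For every $n=2^N\ge2$ and $p\ge2$ there is a walk with identity covariance such that $\mcE_2(n)\ge c\sqrt{\log n}\,\max_{k\le n}w_p(k)>0$.
\end{proposition}

\begin{proof}
Let the steps have $d$ independent coordinates distributed as $\phi$. Couple the coordinates of $S(k)$ and $G(k)$ independently and comonotonically. By~\eqref{eq:stein} with $p=2$ and the law of large numbers in $L^{p/2}$, we have $\max_{k\le n}w_p(k)\le C\sqrt d$ once $d$ is large enough in terms of $n$ and $p$.

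Fix any path coupling and a coordinate $a$. For a dyadic interval $I\subset\{1,\dots,n\}$ with $|I|\ge2$, let $h_I$ equal $-1$ on its first half, $1$ on its second half, and $0$ elsewhere. Put $A_I=|I|^{-1}\sum_kh_I(k)S_a(k)$, and define $A'_I$ from $G$ in the same way. Then $A_I$ is a combination of the steps in $I$, with nonnegative weights forming a tent of height $1/2$. So $\e A_I^3\ge c|I|$ and $\e(A_I')^3=0$, and both variables have $L^4$-norm at most $C\sqrt{|I|}$. Factoring the difference of cubes gives $\|A_I-A'_I\|_2\ge c$. By Bessel's inequality,
\[
\e\sum_{k\le n}(S_a(k)-G_a(k))^2\ge\sum_I|I|\,\e(A_I-A_I')^2\ge cnN .
\]
Summing over $a$ gives $\mcE_2(n)^2\ge cdN$.
\end{proof}

We have not determined the best power of the logarithm in~\eqref{eq:intro}.

\appendix
\section{Proof of Lemma~\ref{lem:max}}\label{app:max}
We first show that for independent $Z_1,\dots,Z_k$, any random variable $\Psi\ge0$ and any $q\ge4/3$,
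\begin{equation}\label{eq:maxineq}
\Big\|\max_i\e[\Psi\mid Z_i]\Big\|_q\le C\|\Psi\|_q .
\end{equation}
For $\lambda>0$ consider the independent events $A_i=\{\e[\Psi\mid Z_i]>\lambda\}$. Choose a set $\mathcal I$ of indices such that $u=\sum_{i\in\mathcal I}\p(A_i)$ satisfies $\p(\bigcup_{i\le k}A_i)\le u\le2$. The fifth moment of $\sum_{i\in\mathcal I}1_{A_i}$ is at most $Cu$, so
\[
\lambda u\le\e\Big[\Psi\sum_{i\in\mathcal I}1_{A_i}\Big]\le C\|\Psi\|_{5/4}\,u^{1/5}.
\]
Thus the maximal operator is of weak type $(5/4,5/4)$. It is also a contraction on $L^\infty$, and the Marcinkiewicz theorem gives~\eqref{eq:maxineq}.

By scaling, take $t=1$. Put $D_i=x_i-g_i$, $Z_i=x_i+\gamma_i$ and $Z_i'=g_i+\gamma_i$. Let $\nu_i$ be the component of $\gamma_i$ along $D_i$, or along a fixed direction if $D_i=0$. The $\nu_i$ are i.i.d.\ standard normal and independent of $(x,g)$. So $\Xi=\max_i|D_i|\cdot(1+\max_i|\nu_i|)$ satisfies
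\begin{equation}\label{eq:Xi}
\|\Xi\|_p\le C\sqrt{p+\log k}\,\Big\|\max_i|D_i|\Big\|_p .
\end{equation}
For each $i$, use~\eqref{eq:H} and~\eqref{eq:pointwise} with $\omega=(x_i,g_i)$, $F(\omega,z)=g_i+z$ and $\zeta(\omega,z)=(g_i-z)/\sqrt2$. At $z=\gamma_i+D_i$ we have $F=Z_i$ and $\sqrt2\,\zeta=x_i-\gamma_i-2D_i$. Therefore
\[
|\rho_i|\le C\,\e[\Xi\mid Z_i]+C\psi(v(Z_i))f_i(Z_i),\qquad f_i(y)=\e[\Xi^{3/2}\mid Z'_i=y]^{2/3},
\]
where $v$ is the density of the law of $Z_i'$ with respect to that of $Z_i$. By~\eqref{eq:maxineq} with $q=p$ and $q=2p/3$, both $\max_i\e[\Xi\mid Z_i]$ and $\max_if_i(Z_i')$ have $L^p$-norm at most $C\|\Xi\|_p$.

It remains to pass from $Z'_i$ to $Z_i$. Considering $v\le1$, $1<v\le k$ and $v>k$ separately gives
\[
\psi(v)^p\le C^p(p+\log k)^{p/2}\big(\min\{v,1\}+v/k\big).
\]
Couple each $Z_i$ maximally with a copy of $Z_i'$, independently over $i$. Given $Z_i$, the two agree with probability $\min\{v(Z_i),1\}$. Jensen's inequality then yields
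\[
\e\max_i\big(\min\{v(Z_i),1\}f_i(Z_i)^p\big)\le\e\max_if_i(Z'_i)^p .
\]
Also $k^{-1}\sum_i\e[v(Z_i)f_i(Z_i)^p]=k^{-1}\sum_i\e f_i(Z'_i)^p\le\e\max_if_i(Z_i')^p$. Hence $\|\max_i|\rho_i|\|_p\le C\sqrt{p+\log k}\,\|\Xi\|_p$, and~\eqref{eq:Xi} completes the proof.\qed

\end{document}
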